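\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\ct}{\tilde c}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of rigidity for combinatorially non-recurrent exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{We give a new proof of Benini's theorem that a non-escaping, combinatorially non-recurrent map $e^z+c$ is determined by the landing pattern of its periodic and preperiodic rays. We show that two such parameters with the same pattern are limits of one and the same sequence of escaping parameters. The argument uses no quasiconformal maps, wakes or parapuzzles, and it treats finite, bounded and unbounded singular orbits at once.}
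\end{abstract}

\section*{Introduction}

This paper concerns the exponential maps $f_c(z)=e^z+c$, $c\in\C$. The only singular value of $f_c$ is the omitted value $c$, and the parameter $c$ is \emph{escaping} if $f_c^n(c)\to\infty$. The dynamical plane contains curves $g^c_\s$ of escaping points, the \emph{dynamic rays}, indexed by integer sequences $\s$. Two maps $f_c$ and $f_{\ct}$ are \emph{combinatorially equivalent} if, for all periodic or preperiodic $\s$ and $\s'$, the rays $g^c_\s$ and $g^c_{\s'}$ land at a common point of $\C$ exactly when $g^{\ct}_\s$ and $g^{\ct}_{\s'}$ do.

Let $\Gamma$ be a forward invariant union of finitely many periodic rays and their landing points, disjoint from the orbit of $c$. The components of $\C\setminus f_c^{-n}(\Gamma)$ are the \emph{puzzle pieces} of level $n$. Following \cite[Section 4.1]{Be2}, we call $c$ \emph{combinatorially non-recurrent} if, for some such $\Gamma$, some puzzle piece contains $c$ but no point $f_c^j(c)$ with $j\geq1$. Since pieces are open, this piece then misses the whole postsingular set. We reprove the main result of Benini \cite[Theorem C]{Be2}.

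\begin{thmA}[Rigidity]
Suppose that $c$ and $\ct$ are non-escaping, that $c$ is combinatorially non-recurrent, and that $f_c$ and $f_{\ct}$ are combinatorially equivalent. Then $c=\ct$.
\end{thmA}

The proof in \cite{Be2}, the only one we know of, builds parapuzzles out of parabolic and Misiurewicz wakes. It extends a holomorphic motion over a parapuzzle piece to a quasiconformal map, and improves this map to a conjugacy by two pullback arguments. For bounded postsingular sets it concludes by the absence of invariant line fields \cite{RvS}. For unbounded ones it uses quasiconformal deformations, results on fibers, and the boundary structure of non-hyperbolic components. The postsingularly finite case is taken from \cite{Be1}.

We never construct a conjugacy. We use one fact about the parameter plane, namely the one by which parameter rays are defined, in \cite{Be2} as elsewhere: for given $\s$ and $t$, the equation $g^\lambda_\s(t)=\lambda$ has a single solution $\lambda=G_\s(t)$ \cite{FS}. This fact involves escaping parameters only, and we assume nothing about where parameter rays land or accumulate. The proof has two steps.
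\begin{enumerate}
\item There is one sequence $(\s_n,t_n)$ such that $g^c_{\s_n}(t_n)\to c$ and $g^{\ct}_{\s_n}(t_n)\to\ct$, and such that the forward images of these rays stay away from the singular values (Proposition~\ref{common}).
\item Such a sequence in the dynamical plane of $f_c$ forces $G_{\s_n}(t_n)\to c$ (Proposition~\ref{transfer}).
\end{enumerate}
The sequence $G_{\s_n}(t_n)$ therefore converges both to $c$ and to $\ct$.

The second step follows the way in which Douady and Hubbard land parameter rays at Misiurewicz points \cite{DH}; see \cite[Theorem 3.4]{LSV} and \cite{FRS} for exponential versions, and \cite{RL} for the passage from dynamical to parameter plane at non-recurrent polynomials. It needs a transversality statement due to Urba\'nski and Zdunik \cite{UZ} (see also \cite{MS}), which we prove in full. Aspenberg and Cui \cite{AC} have combined expansion, holomorphic motions and transversality to show that non-recurrent exponential parameters in the bifurcation locus have measure zero. What we add is the first step, and the observation that it turns this local theory into global rigidity.

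Section~\ref{sec:rays} sets up rays and puzzles, and Section~\ref{sec:expansion} proves the expansion estimate on which both steps rest. The first step is carried out in Section~\ref{sec:common} and the second in Sections~\ref{sec:trans} and~\ref{sec:rigidity}. No result of \cite{Be1} or \cite{Be2} is assumed. Theorem B of \cite{Be2}, on quasiconformal conjugacy, is a trivial consequence of the theorem above. Theorems A and D of that paper concern non-recurrence in the usual sense, and we neither use nor reprove them.

\subsection*{Notation and terminology}
We write $f=f_c$, $g_\s=g^c_\s$ and $c_n=f^n(c)$. A tilde marks the corresponding objects for $\ct$. The open disk with center $z$ and radius $\rho$ is $D_\rho(z)$, and integrals are taken with respect to area. The identity $f'(z)=e^z=f(z)-c$ is used throughout.

\section{Rays and puzzles}\label{sec:rays}

In this section we list the results that we quote, and then compare the puzzles of two equivalent maps.

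\subsection{Dynamic rays and parameter rays}

For us an \emph{address} is a periodic or preperiodic sequence of integers $\s=s_0s_1\ldots$. The shift is denoted by $\sigma$, and $k\s$ is the address $ks_0s_1\ldots$. Let $F(t)=e^t-1$. The next theorem is from \cite{SZ}, with smoothness from \cite{Vi}. It is summarized in \cite{FS}, in coordinates that differ from ours by a translation.

\begin{thm}[Dynamic rays]\label{rays}
For each $\lambda\in\C$ and each address $\s$, the ray $g^\lambda_\s$ is a smooth injective curve of escaping points of $f_\lambda$, defined on an interval $(\tau,\infty)$ with $\tau\geq0$. The rays have the following properties.
\begin{itemize}
\item[(a)] $f_\lambda(g^\lambda_\s(t))=g^\lambda_{\sigma\s}(F(t))$. If $T>0$ and $g^\lambda_{\sigma\s}$ is defined and omits $\lambda$ on $[F(T),\infty)$, then $g^\lambda_\s$ is defined on $[T,\infty)$.
\item[(b)] Uniformly for $\lambda$ in a bounded set, $g^\lambda_\s(t)$ is defined for large $t$ and equals $t+2\pi is_0+o(1)$ as $t\to\infty$.
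\item[(c)] The map $\lambda\mapsto g^\lambda_\s(t)$ is holomorphic on any disk on which it is defined.
\item[(d)] For non-escaping $\lambda$ the rays are defined on $(0,\infty)$ and are pairwise disjoint. Their vertical order near infinity is the lexicographic order of their addresses.
\end{itemize}
\end{thm}

\begin{thm}[Parameter rays, {\cite[Theorem 3.7]{FS}}]\label{pararays}
For each address $\s$ and each $t>0$, exactly one $\lambda\in\C$ satisfies $g^\lambda_\s(t)=\lambda$. It is denoted by $G_\s(t)$.
\end{thm}

A ray \emph{lands} if it has a limit in $\C$ as $t\to0$. We also use the following classical facts \cite{Ber,EL,Mi}. Escaping points of $f$ lie in the Julia set. The landing point of a periodic ray is repelling or parabolic, by the Snail Lemma. The immediate basin of an attracting or parabolic cycle contains $c$. Finally, by the classification of periodic Fatou components, a Fatou component that contains a limit point of some orbit is an attracting domain or a Siegel disk.

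\subsection{Puzzles of equivalent maps}

From now on $c$ is non-escaping and combinatorially non-recurrent. We fix $\Gamma$, a level $N$, and the piece $Y$ of level $N$ with
\[
c\in Y,\qquad c_j\notin Y\quad\text{for all }j\geq1.
\]
Let $\Gamma_n=f^{-n}(\Gamma)$, and let $Y_n(z)$ be the piece of level $n$ containing a point $z\notin\Gamma_n$. Let $\A$ be the set of addresses that are eventually shifted to the address of a ray in $\Gamma$.

The sets $\Gamma_n$ increase and omit $c$, and $f:\C\to\C\setminus\{c\}$ is a covering. Hence $\Gamma_n$ is a locally finite union of disjoint \emph{stars}, each made of finitely many rays and their common landing point. Two rays of a star, with addresses $\s<\s'$, form together with the landing point a \emph{ray pair} $(\s,\s')$. A pair cuts the plane into two sides. We denote by $W(\s,\s')$ the side that contains no left half plane. It contains the ray $g_\uu$ exactly when $\s<\uu<\s'$.

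Each star cuts the plane into sectors, and $Y_n(z)$ is the intersection of the sectors containing $z$, one for each star of $\Gamma_n$. Thus:
\begin{itemize}
\item[(P)] A point outside $\Gamma_n$ lies in $Y_n(z)$ if and only if no pair in $\Gamma_n$ separates it from $z$. A ray of $\Gamma_n$ lies in $\partial Y_n(z)$ if no such pair separates it from $z$, and misses $\ov{Y_n(z)}$ otherwise.
\end{itemize}
Stars with a single ray separate nothing, and $f$ permutes those that lie in $\Gamma$. We delete them, and so assume that every star has at least two rays.

The next lemma and the idea of its proof come from \cite[Sections 3.1 and 4.2]{Be2}. It is the only place where combinatorial equivalence is used, and it involves only addresses in $\A$.

\begin{lem}[Corresponding pieces]\label{pieces}
Under the hypotheses of Theorem A, $\ct$ is combinatorially non-recurrent, with the same addresses $\A$ and the same level $N$. For all $j,n\geq0$, the boundary rays of $Y_n(c_j)$ and of $\tilde Y_n(\ct_j)$ have the same addresses.
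\end{lem}

\begin{proof}
For $\s\in\A$, the ray $g_\s$ lands together with another ray, so $\tilde g_\s$ lands too. It does not land at $\ct$, since $\tilde g_{0\s}$ would then fail to land. By induction, $\tilde\Gamma_n=\tilde f^{-n}(\tilde\Gamma)$ omits $\ct$ and consists of stars with the same addresses as those of $\Gamma_n$.

Take a pair $(\s,\s')$. The side that omits $c$ lifts univalently to the sides $W$ of the preimage pairs. Travel in along $g_{\s'}$ and out along $g_\s$. The argument of $w-c$ grows by $2\pi$ if $c\in W(\s,\s')$, and by $0$ otherwise. This identifies the preimage pairs, and gives
\begin{equation}\label{preimage}
f^{-1}(W(\s,\s'))=
\begin{cases}
\ \bigcup_{k\in\Z}W(k\s,k\s') & \text{if } c\notin W(\s,\s'),\\[3pt]
\ \C\setminus\bigcup_{k\in\Z}\ov{W(k\s',(k+1)\s)} & \text{if } c\in W(\s,\s').
\end{cases}
\end{equation}
The first case occurs exactly when $g_{0\s}$ and $g_{0\s'}$ land together, so the same case occurs for both maps. This proves the statement
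\[
c_j\in W(\s,\s')\iff\ct_j\in\tilde W(\s,\s')\qquad\text{for all pairs }(\s,\s')
\]
for $j=0$, and \eqref{preimage} carries it from $j$ to $j+1$. Both claims now follow from (P).
\end{proof}

In particular, whatever we prove about $c$ also holds for $\ct$.

\section{Expansion away from the singular piece}\label{sec:expansion}

Consider the closed, $2\pi i$-periodic sets
\[
K_n=\{z: f^j(z)\notin Y\text{ for }1\leq j\leq n\},\qquad K=\bigcap_nK_n.
\]
The set $K$ is forward invariant and contains $c$ and $\Gamma_N$. Fix $\eps\in(0,1)$ with $D_\eps(c)\subset Y$. Then
\begin{equation}\label{lower}
|f'(z)|=e^{\Re z}=|f(z)-c|\geq\eps\qquad\text{for }z\in K_1.
\end{equation}
The following proposition takes the place of \cite[Theorem A]{Be2}. The puzzle supplies univalent pullbacks, so we do not need the version of Ma\~n\'e's theorem in \cite{RvS}.

\begin{prop}[Expansion]\label{expansion}
There are $C>0$ and $\eta\in(0,1)$ such that $1/|(f^n)'(z)|\leq C\eta^n$ for all $n\geq0$ and all $z\in K_n$.
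\end{prop}

\begin{proof}
For $m\geq1$ let
\[
B_m=\{z\in K_m:|(f^j)'(z)|\leq2\text{ for }1\leq j\leq m\}.
\]
It suffices to show that some $B_m$ is empty. Indeed, the first $n$ steps of the orbit of $z\in K_n$ then split into blocks of length at most $m$, each with derivative larger than $2$, and a remainder of length less than $m$. By \eqref{lower} this gives $|(f^n)'(z)|\geq\eps^m2^{n/m-1}$.

Suppose that no $B_m$ is empty. These sets are nested, closed and $2\pi i$-periodic, and they lie in the strip $\log\eps\leq\Re z\leq\log2$. So $B=\bigcap B_m$ is nonempty and $f(B)$ is compact. Call $z\in K$ \emph{slow} if $\sup_n|(f^n)'(z)|<\infty$. All points of $B\cup f(B)$ are slow. We make two observations.

First, \emph{the orbit of a slow point $z$ visits $f(B)$ infinitely often}. Given $n_0$, choose $n\geq n_0$ with $|(f^n)'(z)|\geq\frac12\sup_{k\geq n_0}|(f^k)'(z)|$. Then $f^n(z)\in B$.

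Second, \emph{no point of $\Gamma_N$ is slow}. Since $\Gamma_N$ lies in the Julia set, a Fatou component containing $c$ would lie in $Y$, and so could not be periodic. Hence $f$ has no attracting or parabolic cycle. Every point of $\Gamma_N$ therefore escapes or falls on a repelling cycle, and in both cases $|(f^n)'|\to\infty$ at that point.

Now let $z\in B$. By these observations, some subsequence $f^{n_k}(z)$ converges to a point $p\in f(B)\setminus\Gamma_N$. We may assume that the disks $D_\rho(f^{n_k}(z))$ miss $\Gamma_N$, for a fixed $\rho>0$. A simply connected domain that misses $\Gamma_N$ and contains $f^j(z)$, $j\geq1$, also misses $Y$. It thus has a univalent pullback around $f^{j-1}(z)$, which again misses $\Gamma_N$. So our disks pull back univalently to $z$, and by Koebe's theorem each pullback contains $D_{\rho/8}(z)$. On this last disk all iterates omit $\Gamma_N$, and they form a normal family by Montel's theorem.

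Hence $B$ and $f(B)$ lie in the Fatou set. The Fatou component $U$ of $p$ contains a limit point of an orbit and is not attracting, so it is a Siegel disk. Its cycle misses $\Gamma_N$, and the orbit of $p$ misses $Y$. Thus $U\subset K$, and all points of $U$ are slow. But $f(B)$ meets the cycle of $U$ in a compact set, which is avoided by the orbit of any sufficiently large invariant circle of $U$. This contradicts the first observation.
\end{proof}

It follows that the series
\[
S(z)=\sum_{n\geq0}\frac1{(f^n)'(z)},\qquad r(z)=\sum_{n\geq0}\frac1{|(f^n)'(z)|}
\]
converge uniformly on $K$. So $S$ is continuous on $K$, and $1\leq r\leq R$ on $K$ for some constant $R$.

\section{Approximating both singular values}\label{sec:common}

In this section $c$ and $\ct$ are as in Theorem A, and all constants are chosen to work for both. Our aim is the following.

\begin{prop}[Common approximation]\label{common}
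There are addresses $\s_n$ and numbers $t_n>0$ such that $g_{\s_n}\subset K$, $\tilde g_{\s_n}\subset\tilde K$, and
\[
g_{\s_n}(t_n)\to c,\qquad \tilde g_{\s_n}(t_n)\to\ct.
\]
\end{prop}

We first fix inverse branches. Join $c$ to infinity by a simple curve $\gamma\subset Y$ that starts as a segment and eventually runs beside a boundary ray of $Y$, within distance $1$ of it. The argument of $w-c$ is bounded along $\gamma$. So $f^{-1}(\gamma)$ cuts the plane into strips that are translates of one another, and in each of which the imaginary part varies by at most a constant $H$. Each strip is the image of a branch of $f^{-1}$ on $\C\setminus\gamma$.

For $n\geq N$ and $j\geq1$ the set $\ov{Y_n(c_j)}$ misses $Y$, and hence $\gamma$. One of our branches therefore maps it homeomorphically onto $\ov{Y_{n+1}(c_{j-1})}$. This has two consequences.
\begin{itemize}
\item[(i)] On each $\ov{Y_{N+1}(c_j)}$, $j\geq0$, the imaginary part varies by at most $H$.
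\item[(ii)] The map $f^n$ sends $\ov{Y_{N+n}(c)}\subset K_n$ homeomorphically onto $\ov{Y_N(c_n)}$. By Proposition~\ref{expansion}, its inverse $\varphi_n$ satisfies $|\varphi_n'|\leq C\eta^n$.
\end{itemize}

We need the two singular orbits to return to a bounded set at the same times. This follows from a head-start argument, of the kind applied in \cite{RRRS} to two orbits of a single map.

\begin{lem}[Bounded distance]\label{bounded}
The sequence $\ct_n-c_n$ is bounded.
\end{lem}

\begin{proof}
By Lemma~\ref{pieces}, the pieces $Y_{N+1}(c_n)$ and $\tilde Y_{N+1}(\ct_n)$ have boundary rays with a common address $\s$. By (i) and Theorem~\ref{rays}(b), both $\Im c_n$ and $\Im\ct_n$ are within $H$ of $2\pi s_0$. So $|\Im(\ct_n-c_n)|\leq2H$.

Let $d_n=\Re(\ct_n-c_n)$. Since $\Re\ct_n\geq\log\eps$ by \eqref{lower}, we have
\[
|\ct_n|-|c_n|\leq\max(d_n,0)+|\log\eps|+2H.
\]
On the other hand, $|\ct_{n+1}-\ct|=e^{d_n}|c_{n+1}-c|$. Hence, whenever $d_n>0$,
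\[
\eps(e^{d_n}-1)\leq|\ct_{n+1}-\ct|-|c_{n+1}-c|\leq\max(d_{n+1},0)+C_1,
\]
with $C_1$ independent of $n$. So there is $d_*>0$ such that $d_n\geq d_*$ implies $d_{n+1}\geq d_n+1$. If some $d_n$ reached $d_*$, we would get $\Re\ct_n\geq d_n+\log\eps\to\infty$, although $\ct$ is non-escaping. Thus $d_n$ is bounded above. By symmetry it is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{common}]
Since $c$ is non-escaping, Lemma~\ref{bounded} gives an infinite set of times $n\geq1$ along which both $c_n$ and $\ct_n$ are bounded. We consider only these $n$. A bounded set meets finitely many pieces of level $N$, so we may also assume that $Y_N(c_n)=Z$ and $\tilde Y_N(\ct_n)=\tilde Z$ do not depend on $n$. Choose a boundary ray $g_\uu$ of $Z$, and put $\zeta=g_\uu(1)$ and $\tilde\zeta=\tilde g_\uu(1)$. By Lemma~\ref{pieces}, $\tilde\zeta\in\partial\tilde Z$.

The point $\varphi_n(\zeta)$ has the form $g_{\s_n}(t_n)$, where $g_{\s_n}$ is a boundary ray of $Y_{N+n}(c)$, $\sigma^n\s_n=\uu$ and $F^n(t_n)=1$. This ray lies in $K_n$ and is mapped into $\Gamma_N$ by $f^n$, so it lies in $K$. By Lemma~\ref{pieces}, $\tilde g_{\s_n}$ is a boundary ray of $\tilde Y_{N+n}(\ct)$, and so it lies in $\tilde K$. Since $\tilde f^n(\tilde g_{\s_n}(t_n))=\tilde\zeta$, (ii) shows that $\tilde g_{\s_n}(t_n)=\tilde\varphi_n(\tilde\zeta)$.

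We claim that $c_n$ can be joined to $\zeta$ in $\ov Z$ by a path whose length is at most some $\ell$ independent of $n$. The stars of $\Gamma_N$ have locally finite length, because rays are smooth and, near a repelling landing point, consist of geometrically shrinking preimages of one arc. Go straight from $c_n$ towards $\zeta$ until first meeting $\partial Z$. These segments stay in a bounded set, so their ends lie on finitely many compact rectifiable arcs of $\partial Z$. Each of these arcs can be joined to $\zeta$ by a fixed rectifiable path in $\ov Z$, which proves the claim.

Applying $\varphi_n$ to the path gives
\[
|g_{\s_n}(t_n)-c|=|\varphi_n(\zeta)-\varphi_n(c_n)|\leq C\eta^n\ell\to0.
\]
The same argument in $\tilde Z$ gives $\tilde g_{\s_n}(t_n)\to\ct$.
\end{proof}

\section{Transversality}\label{sec:trans}

The result of this section is known \cite{UZ}; see also \cite{MS,AC}. The method, which is to construct an integrable quadratic differential fixed by push-forward, is that of Levin \cite{Le} and of \cite{MS,UZ}. In our situation it comes down to a short computation.

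\begin{prop}[Transversality]\label{trans}
$S(c)\neq0$.
\end{prop}

\begin{proof}
Put $E(u)=e^{u+c}$, $p_n=c_n-c$ and $a_n=1/(f^n)'(c)$. Then $p_0=0$, $a_0=1$, and for $n\geq0$
\[
p_{n+1}=E(p_n),\qquad |p_{n+1}|\geq\eps,\qquad a_{n+1}p_{n+1}=a_n.
\]
So $\sum a_n$ and $\sum a_np_n$ both converge absolutely to $S(c)$. Suppose that $S(c)=0$. The locally integrable function
\[
q(w)=\sum_{n\geq0}\frac{a_n}{w-p_n}
\]
can then be written as
\[
q=\sum_{n\geq0}a_n\theta_{p_n},\qquad\text{where}\quad
\theta_p(w)=\frac1{w-p}-\frac1w-\frac p{w^2}=\frac{p^2}{w^2(w-p)}.
\]
Rescaling by $p$ shows that $\int_{|w|>1}|\theta_p|\leq C_2|p|(1+\log^+|p|)$ for an absolute constant $C_2$. For $n\geq1$ we have $\log|p_n|=\Re c_{n-1}$, and hence
\[
|a_np_n|(1+\log^+|p_n|)\leq|a_{n-1}|(1+|c|+|p_{n-1}|).
\]
The right side is summable. So $\sum|a_n\theta_{p_n}|$ is integrable over $|w|>1$, and $q\in L^1(\C)$.

The partial fraction expansion of $\coth$ gives, with symmetric summation,
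\[
\sum_{E(u)=w}\frac1{u-p}=\frac12+\frac{E(p)}{w-E(p)}.
\]
Therefore
\[
\sum_{E(u)=w}\theta_p(u)=\frac{E(p)}{w-E(p)}+\alpha(w)+p\,\beta(w),
\]
where $\alpha$ and $\beta$ do not depend on $p$. Put $p=p_n$, multiply by $a_n$ and sum over $n\geq0$. By the integrability just proved, the double series converges absolutely for almost every $w$. The terms in $\alpha$ and $\beta$ sum to zero, and we obtain
\begin{equation}\label{fixed}
\sum_{E(u)=w}q(u)=\sum_{n\geq0}\frac{a_np_{n+1}}{w-p_{n+1}}
=\sum_{n\geq0}\frac{a_{n+1}p_{n+1}^2}{w-p_{n+1}}=w^2q(w).
\end{equation}
Since $E'=E$, a change of variables yields
\[
\int_\C|q|=\int_\C\frac1{|w|^2}\Big|\sum_{E(u)=w}q(u)\Big|
\leq\int_\C\frac1{|w|^2}\sum_{E(u)=w}|q(u)|=\int_\C|q|.
\]
Equality forces $q(u+2\pi i)\ov{q(u)}\geq0$ almost everywhere.

The left half plane $\mathbb H=\{|E(u)|<\eps\}$ contains no $p_n$, so $q$ is holomorphic there. By \eqref{fixed} it does not vanish identically on $\mathbb H$, because $q$ has an isolated pole at $0$. The meromorphic function $q(u+2\pi i)/q(u)$ on $\mathbb H$ is real and nonnegative, so it is a constant $\kappa>0$. The integrals of $|q|$ over the half strips $\mathbb H\cap\{2\pi k<\Im u<2\pi(k+1)\}$ are then positive and proportional to $\kappa^k$. As $\sum_{k\in\Z}\kappa^k=\infty$, this contradicts $q\in L^1(\C)$.
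\end{proof}

\section{Passing to the parameter plane: proof of Theorem A}\label{sec:rigidity}

It remains to turn ray points near the singular value into escaping parameters near $c$.

\begin{prop}[Transfer]\label{transfer}
If $g_{\s_n}\subset K$ and $g_{\s_n}(t_n)\to c$, then $G_{\s_n}(t_n)\to c$.
\end{prop}

We first show that all rays in $K$ persist over one disk of parameters. Put
\[
\delta=\frac1{R^2+1/\eps},\qquad\Lambda=D_{\delta^2}(c),
\]
and note that $\delta\leq\eps$ and $\delta R\leq1/2$.

\begin{lem}[Persistence of rays]\label{persist}
If $g_\s\subset K$, $t>0$ and $\lambda\in\Lambda$, then $g^\lambda_\s(t)$ is defined and
\[
|g^\lambda_\s(t)-g_\s(t)|\leq\delta\,r(g_\s(t)).
\]
\end{lem}

\begin{proof}
We treat the finitely many shifts of $\s$ together; their rays all lie in $K$. By Theorem~\ref{rays}(b) the claim holds for large $t$, since $r\geq1$. As $F^n(T)\to\infty$ for every $T>0$, it is enough to deduce the claim for $\s$ on $[T,\infty)$ from the claim for $\sigma\s$ on $[F(T),\infty)$.

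For $t\geq T$ let $z=g_\s(t)$ and write
\[
g^\lambda_{\sigma\s}(F(t))-\lambda=e^z(1+x),\qquad
x=\frac{g^\lambda_{\sigma\s}(F(t))-f(z)-(\lambda-c)}{e^z}.
\]
From $r(f(z))/|e^z|=r(z)-1$ and \eqref{lower} we get
\[
|x|\leq\delta(r(z)-1)+\delta^2/\eps\leq\delta R\leq1/2.
\]
So $g^\lambda_{\sigma\s}$ omits $\lambda$ on $[F(T),\infty)$, and $g^\lambda_\s$ is defined on $[T,\infty)$. The points $g^\lambda_\s(t)$ and $z+\Log(1+x)$ depend continuously on $t$ and have the same image under $f_\lambda$. They differ by a constant in $2\pi i\Z$, which is zero by Theorem~\ref{rays}(b). Finally,
\[
|\Log(1+x)|\leq|x|+|x|^2\leq\delta(r(z)-1)+\delta^2(1/\eps+R^2)=\delta\,r(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
For a point $z=g_\s(t)$ on a ray contained in $K$, let $v(z)$ be the derivative of $\lambda\mapsto g^\lambda_\s(t)$ at $\lambda=c$. Lemma~\ref{persist} and Cauchy's estimate give $|v|\leq R/\delta$. Differentiating Theorem~\ref{rays}(a) gives $v(f(z))=f'(z)v(z)+1$, and so
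\[
v(z)=\frac{v(f^m(z))}{(f^m)'(z)}-\sum_{k=1}^m\frac1{(f^k)'(z)}.
\]
Letting $m\to\infty$, we find $v(z)=1-S(z)$.

Put $z_n=g_{\s_n}(t_n)$. The functions $h_n(\lambda)=\lambda-g^\lambda_{\s_n}(t_n)$ are holomorphic and uniformly bounded on $\Lambda$, and
\[
h_n(c)=c-z_n\to0,\qquad h_n'(c)=S(z_n)\to S(c).
\]
By Proposition~\ref{trans}, every limit function of the normal family $(h_n)$ has a simple zero at $c$. By Hurwitz's theorem, any neighborhood of $c$ contains a zero of $h_n$ for all large $n$. By Theorem~\ref{pararays}, that zero is $G_{\s_n}(t_n)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{pieces}, both parameters are combinatorially non-recurrent. Take $\s_n$ and $t_n$ from Proposition~\ref{common}, and apply Proposition~\ref{transfer} to each of the two maps. We obtain
\[
c=\lim_{n\to\infty}G_{\s_n}(t_n)=\ct.\qedhere
\]
\end{proof}

\end{document}
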